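\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\sa}[1]{\textbf{\textsf{#1}}}
\newcommand{\lp}{\mathit{lp}}

\begin{document}

\title[Abelian Powers in Sturmian Words by Convexity]{Abelian Powers in Sturmian Words by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fici, Langiu, Lecroq, Lefebvre, Mignosi, Peltom\"aki and Prieur-Gaston (Theoret.\ Comput.\ Sci.\ 635: 16--34, 2016) located the abelian powers of each period and exponent in a Sturmian word of angle $\alpha$. They deduced that the largest exponent for the period $m$ is $\lfloor 1/\|m\alpha\|\rfloor$, and that the abelian critical exponent is the Lagrange constant of $\alpha$. We derive these results from a telescoping sum and the convexity of an interval. The proof takes a few lines, does not use the correspondence between factors and arcs of the circle, and treats all positions and both endpoint conventions at once.

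The same method gives short proofs of their theorems on the Fibonacci word. In particular we show, without continued fractions or the Three Distance Theorem, that only Fibonacci numbers occur as minimum abelian periods of its factors.
\end{abstract}

\maketitle

\section{Introduction}

An abelian power of period $m$ and exponent $k$ is a product of $k$ words of length $m$ that are anagrams of one another. Richomme, Saari and Zamboni \cite{RSZ} showed that every suffix of a Sturmian word begins with abelian powers of all exponents. Fici et al.\ \cite{F+} made this quantitative. Their main theorem determines which periods and exponents occur at which positions, and thereby ties abelian powers to the Lagrange spectrum. Later work extended the theory to $k$-abelian equivalence \cite{PW} and to the abelian periods of factors of arbitrary Sturmian words \cite{P}; see also the survey \cite{FP}.

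The proof in \cite{F+} starts from the bijection between the $m+1$ factors of length $m$ and $m+1$ arcs of the circle. An induction on $m$ identifies the arcs that carry each of the two Parikh vectors (see also \cite{RSV}). A further lemma orders the orbit points belonging to an abelian power. The theorem is then stated and proved in four cases, three of which concern orbits that meet an endpoint of an arc. The treatments in \cite{PW,P} rest on the same description by arcs.

\subsection{Our results}

We give a simpler proof of the main theorem of \cite{F+} in each of its forms:
\begin{itemize}
\item the criterion for an abelian power of given period and exponent to start at a given position, with the resulting formula for the largest exponent there (Theorem~\ref{thm:position} and Corollary~\ref{cor:kmn});
\item the formula $\lfloor 1/\|m\alpha\|\rfloor$ for the largest exponent of period $m$ (Theorem~\ref{thm:km});
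\item the equality of the abelian critical exponent and the Lagrange constant (Theorem~\ref{thm:lagrange}).
\end{itemize}
These proofs use only the definition of a Sturmian word. We count letters from the beginning of the power rather than block by block, and we work on the real line rather than on the circle. An abelian power then corresponds to an arithmetic progression that stays in an interval of length $1$, and it suffices to test the last term. The bijection, the induction, the ordering lemma and the four cases are no longer needed. The criterion also corrects a strict inequality in one of those cases (Remark~\ref{rem:cases}).

The telescoping sum that we use is classical \cite{MH}, \cite[Chap.~2]{Lo}. The closest precedent for the convexity step is a lemma of Fici and Mignosi \cite[Lemma~4]{FM} (also \cite[Lemma~13]{FMS}): the abelian $k$-powers among balanced words are those whose Parikh vector is divisible by $k$. They combine it with the description by arcs in order to count abelian squares. Our argument uses neither that lemma nor the balance property.

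We also reprove the three results on the Fibonacci word stated in the abstract of \cite{F+}. Here we keep the overall plan of that paper, but we dispense with its guaranteed exponents, with the Three Distance Theorem and with the structure of the factors whose length is the denominator of a convergent. We do not treat the generalization in \cite{P}.

Sections~\ref{sec:prelim} and~\ref{sec:sturm} contain the definitions and the telescoping sum. The main theorem is proved in Section~\ref{sec:powers} and at the beginning of Section~\ref{sec:rep}. Section~\ref{sec:fib} is devoted to the Fibonacci word. Statement numbers of \cite{F+} refer to its arXiv version.

\section{Preliminaries}\label{sec:prelim}

All words are over $\{\sa a,\sa b\}$, and positions are numbered from $0$. A finite word $w$ has length $|w|$ and \emph{Parikh vector} $(|w|_{\sa a},|w|_{\sa b})$, whose entries count the two letters. One Parikh vector is \emph{contained} in another if it is different from it and exceeds it in neither entry.

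The word $w$ has \emph{abelian period} $m$ if $w=u_0u_1\cdots u_ku_{k+1}$ with $k\ge1$, where the \emph{blocks} $u_1,\dots,u_k$ have length $m$ and a common Parikh vector, and this vector contains those of the \emph{head} $u_0$ and the \emph{tail} $u_{k+1}$. We write $\mu_w$ for the least abelian period of a nonempty word $w$. When $k\ge2$, we call $w$ an \emph{abelian repetition} of period $m$ and exponent $|w|/m$. When the head and the tail are empty, we call it an \emph{abelian power} of period $m$ and exponent $k$; here $k=1$ is allowed.

For a real number $t$, we write $\{t\}$ for its fractional part and $\|t\|$ for its distance to $\mathbb Z$.

\section{Sturmian Words}\label{sec:sturm}

Fix an irrational $\alpha\in(0,1)$ and a real number $\rho$, and let $J$ be one of the real intervals $[0,1)$ and $(0,1]$. Every real number is congruent modulo $1$ to exactly one point of $J$. Let $x_n$ be the point of $J$ congruent to $\rho+n\alpha$. The \emph{Sturmian word} $s=a_0a_1a_2\cdots$ of \emph{angle} $\alpha$ and \emph{initial point} $\rho$ is given by
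\[
a_n=\begin{cases}\sa b&\text{if }x_n+\alpha\in J,\\ \sa a&\text{otherwise.}\end{cases}
\]
Thus $\sa b$ codes $[0,1-\alpha)$ or $(0,1-\alpha]$, and the two choices of $J$ are the two conventions of \cite{F+}. We shall often use that any two points of $J$ are at distance less than $1$.

\begin{lemma}\label{lem:count}
If $w$ occurs in $s$ at position $n$, then $|w|_{\sa a}$ is the unique integer $c$ such that $x_n+|w|\alpha-c\in J$. In particular, $|w|_{\sa a}$ differs from $|w|\alpha$ by less than $1$.
\end{lemma}

\begin{proof}
By definition, $x_{i+1}-x_i$ equals $\alpha$ if $a_i=\sa b$ and $\alpha-1$ if $a_i=\sa a$. Summing along $w$ gives $x_n+|w|\alpha-|w|_{\sa a}=x_{n+|w|}\in J$.
\end{proof}

\section{Abelian Powers in Sturmian Words}\label{sec:powers}

For $m\ge1$, let $p_m$ be the integer nearest to $m\alpha$, and put $\delta_m=m\alpha-p_m$. This number is irrational, and $|\delta_m|=\|m\alpha\|<1/2$.

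\begin{theorem}\label{thm:position}
Let $n\ge0$, $m\geq1$, $k\ge1$ and $p$ be integers. The $k$ consecutive blocks of length $m$ that start at position $n$ of $s$ contain exactly $p$ letters $\sa a$ each if and only if
\begin{equation}\label{eq:general}
x_n+k(m\alpha-p)\in J.
\end{equation}
Consequently, for $k\ge2$, an abelian power of period $m$ and exponent $k$ starts at position $n$ if and only if
\begin{equation}\label{eq:criterion}
x_n+k\delta_m\in J.
\end{equation}
\end{theorem}

\begin{proof}
Each block contains $p$ letters $\sa a$ if and only if the first $i$ blocks together contain $ip$ of them, for $i=1,\dots,k$. By Lemma~\ref{lem:count}, this says that
\[
x_n+i(m\alpha-p)\in J\qquad\text{for } i=1,\dots,k.
\]
Since $J$ is an interval containing $x_n$, the last of these conditions implies the others. Finally, if $k\ge2$, then \eqref{eq:general} forces $|m\alpha-p|<1/2$, that is, $p=p_m$.
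\end{proof}

Let $k_m$ be the largest exponent of an abelian power of period $m$ in $s$, and let $k_{m,n}$ be the largest exponent of such a power starting at position $n$.

\begin{theorem}\label{thm:km}
For $k\ge2$, some factor of $s$ is an abelian power of period $m$ and exponent $k$ if and only if $k\|m\alpha\|<1$. Hence $k_m=\lfloor 1/\|m\alpha\|\rfloor$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:criterion} implies $k|\delta_m|<1$. Conversely, let $k|\delta_m|<1$, and let $\sigma=\pm1$ be the sign of $\delta_m$. If \eqref{eq:criterion} fails at $n$, then $x_{n+km}=x_n+k\delta_m-\sigma$. If it failed at every $n$, the bounded sequence $x_0,x_{km},x_{2km},\dots$ would be an arithmetic progression with nonzero difference, which is absurd. The formula follows because $1/\|m\alpha\|$ is irrational and greater than $2$.
\end{proof}

\begin{corollary}\label{cor:kmn}
Put $U=(1-x_n)/\{m\alpha\}$ and $V=x_n/\{-m\alpha\}$. Then
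\[
k_{m,n}=\begin{cases}
\max(\lceil U\rceil-1,\lfloor V\rfloor)&\text{if }J=[0,1),\\
\max(\lfloor U\rfloor,\lceil V\rceil-1)&\text{if }J=(0,1].
\end{cases}
\]
\end{corollary}

\begin{proof}
Condition \eqref{eq:general} requires $|m\alpha-p|<1$, so $m\alpha-p$ is either $\{m\alpha\}$ or $-\{-m\alpha\}$. For these two values it reads $k<U$ and $k\le V$ respectively if $J=[0,1)$, and $k\le U$ and $k<V$ respectively if $J=(0,1]$.
\end{proof}

The existence of all exponents at all positions \cite{RSZ} follows as well. Indeed, the multiples of $\alpha$ are dense modulo $1$, so $\delta_m$ takes arbitrarily small values of both signs, and \eqref{eq:criterion} can be satisfied for any given $n$ and $k$.

\begin{example}
Let $\alpha=\rho=(\sqrt5-1)/2$ and $m=3$. Then $x_0\approx0.618$ and $\delta_3\approx-0.146$, so $x_0+k\delta_3$ lies in $J$ for $k=4$ but not for $k=5$. Accordingly, $s$ begins with $\sa{aba}\cdot\sa{aba}\cdot\sa{baa}\cdot\sa{baa}\cdot\sa{bab}$.
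\end{example}

\begin{remark}\label{rem:cases}
The four cases of \cite[Theorem~4.5]{F+} are obtained by writing out \eqref{eq:criterion}. Suppose that $\delta_m>0$; the other sign is symmetric under $x\mapsto1-x$. In cases (i) and (iii) of that theorem, neither $x_n$ nor $x_n+k\delta_m$ is an integer, and \eqref{eq:criterion} reads $\{\rho+n\alpha\}<1-k\{m\alpha\}$. In case (ii), $x_n$ is an integer, and \eqref{eq:criterion} says that $J=[0,1)$ and $k\{m\alpha\}<1$. In case (iv), $x_n+r\delta_m$ is an integer for some $r$ with $0<r\le k$, and \eqref{eq:criterion} says that $J=(0,1]$ and $\{\rho+n\alpha\}=1-k\{m\alpha\}$.

The strict inequalities printed in case (iv) must therefore be read as weak ones. For instance, take $\alpha=(\sqrt5-1)/2$, $\rho=1-2\{2\alpha\}$ and $J=(0,1]$. Then equality holds for $n=0$ and $m=k=r=2$, and $s$ does begin with the abelian square $\sa{abab}$.
\end{remark}

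\section{Abelian Repetitions and the Lagrange Constant}\label{sec:rep}

Let $k'_m$ be the largest exponent of an abelian repetition of period $m$ in $s$. The \emph{abelian critical exponent} of $s$ and the \emph{Lagrange constant} of $\alpha$ are
\[
A(s)=\limsup_{m\to\infty}\frac{k_m}{m}\qquad\text{and}\qquad
\lambda(\alpha)=\limsup_{m\to\infty}\frac1{m\|m\alpha\|},
\]
where the value $+\infty$ is allowed.

\begin{theorem}\label{thm:lagrange}
Every Sturmian word $s$ of angle $\alpha$ satisfies
\[
A(s)=\limsup_{m\to\infty}\frac{k'_m}{m}=\lambda(\alpha).
\]
\end{theorem}

\begin{proof}
Heads and tails are shorter than blocks, so $k_m\le k'_m<k_m+2$. By Theorem~\ref{thm:km}, both $k_m/m$ and $k'_m/m$ lie within $2/m$ of $1/(m\|m\alpha\|)$.
\end{proof}

This completes the proof of the main theorem. As in \cite{F+}, classical facts about $\lambda$ now transfer to $A$. For $\alpha=[0;c_1,c_2,\dots]$, Perron's formula (see \cite{CF}) states that $\lambda(\alpha)=\limsup_{i} t_i$, where
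\[
t_i=[c_{i+1};c_{i+2},\dots]+[0;c_i,\dots,c_1].
\]

\begin{corollary}
We have $A(s)=\limsup_i t_i$, and this is finite exactly when $(c_i)$ is bounded. Moreover $A(s)\ge\sqrt5$, with equality exactly when $c_i=1$ for all large $i$.
\end{corollary}

\begin{proof}
The claim on finiteness follows from $c_{i+1}<t_i<c_{i+1}+2$. Let $c=\limsup_i c_i$. If $c\ge3$, then $A(s)\ge3$. If $c=2$, then $t_i>2+1/3>\sqrt5$ infinitely often. If $c=1$, then $t_i$ tends to $[1;1,1,\dots]+[0;1,1,\dots]=\sqrt5$.
\end{proof}

Mignosi \cite{Mi} proved that $(c_i)$ is bounded if and only if the exponents of the ordinary powers in $s$ are bounded. Hence this last property is also equivalent to $A(s)<\infty$.

For the next section we need to know that heads and tails impose no condition when $\|m\alpha\|$ is small. For denominators of convergents, compare \cite[Proposition~5.6]{F+}.

\begin{lemma}\label{lem:head}
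If $\|m\alpha\|\le\|\alpha\|$, then $(p_m,m-p_m)$ contains the Parikh vector of every factor of $s$ of length less than $m$.
\end{lemma}

\begin{proof}
Extending the factor to the right, we may assume that it has length $m-1$. Since $\alpha-1\le\delta_m\le\alpha$, the number $(m-1)\alpha=p_m+\delta_m-\alpha$ lies in $[p_m-1,p_m]$. By Lemma~\ref{lem:count}, the Parikh vector is $(p_m-1,m-p_m)$ or $(p_m,m-p_m-1)$.
\end{proof}

\section{Abelian Repetitions in the Fibonacci Word}\label{sec:fib}

From now on, $\phi=(1+\sqrt5)/2$ and $\alpha=\rho=\phi-1=1/\phi$. Then $s$ is the \emph{Fibonacci word} $f$, and $x_n=\{(n+1)\alpha\}\in(0,1)$. Since $\alpha=[0;1,1,\dots]$, we have $A(f)=\sqrt5$.

Let $F_0=F_1=1$ and $F_{j+1}=F_j+F_{j-1}$. For $j\ge1$,
\begin{equation}\label{eq:fib}
F_j\alpha-F_{j-1}=(-1)^j\alpha^{j+1}\qquad\text{and}\qquad \phi^j=F_j+\alpha F_{j-1},
\end{equation}
because these identities hold for $j=1,2$ and all four sides satisfy the Fibonacci recurrence. Thus $\delta_{F_j}=(-1)^j\alpha^{j+1}$. As $\|\alpha\|=\alpha^2$, Lemma~\ref{lem:head} applies to $m=F_j$. Theorem~\ref{thm:km} and \eqref{eq:fib} give
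\begin{equation}\label{eq:kF}
k_{F_j}=\lfloor\phi^{j+1}\rfloor=
\begin{cases}F_{j+1}+F_{j-1}&\text{for even }j,\\ F_{j+1}+F_{j-1}-1&\text{for odd }j.\end{cases}
\end{equation}

The next lemma is proved by the usual argument for best approximations.

\begin{lemma}\label{lem:approx}
Let $j\ge1$ and $0<m<F_{j+1}$. Then $\|m\alpha\|\ge\alpha^{j+1}$. If moreover $m>F_j$, then $\|m\alpha\|\ge2\alpha^j$.
\end{lemma}

\begin{proof}
The vectors $(F_j,F_{j-1})$ and $(F_{j+1},F_j)$ form a basis of $\mathbb Z^2$: this is true for $j=1$ and is preserved by the recurrence. Let $u,v$ be the coordinates of $(m,p_m)$ in this basis. From $0<m=uF_j+vF_{j+1}<F_{j+1}$ we get $u\ne0$ and $uv\le0$. By \eqref{eq:fib},
\[
\|m\alpha\|=|u-v\alpha|\,\alpha^{j+1}=(|u|+|v|\alpha)\,\alpha^{j+1}\ge\alpha^{j+1}.
\]
Now let $F_j<m<F_{j+1}\le2F_j$. For $u\in\{-1,1,2\}$, the number $m-uF_j$ lies strictly between two consecutive multiples of $F_{j+1}$, so these values of $u$ do not occur. If $u\ge3$ then $v\le-1$, and if $u\le-2$ then $v\ge2$. In both cases $|u|+|v|\alpha\ge2+2\alpha=2/\alpha$.
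\end{proof}

We first consider prefixes.

\begin{theorem}[{\cite[Theorem~6.3]{F+}}]\label{thm:prefix}
For $j\ge2$, the greatest length of a prefix of $f$ having abelian period $F_j$ is
\[
\lp(F_j)=\begin{cases}
F_j(F_{j+1}+F_{j-1}+1)-2&\text{for even }j,\\
F_j(F_{j+1}+F_{j-1})-2&\text{for odd }j.
\end{cases}
\]
The prefix of this length is an abelian repetition of period $F_j$, and all prefixes with length in $[2F_j-1,\lp(F_j)]$ have abelian period $F_j$.
\end{theorem}

\begin{proof}
Put $q=F_j$. By \eqref{eq:kF}, the stated length is $q(k_q-1)+2(q-1)$.

Suppose that a prefix has abelian period $q$, with $k$ blocks and a head of length $n<q$. By Lemma~\ref{lem:approx}, the point $x_n=\{(n+1)\alpha\}$ is at distance at least $|\delta_q|$ from both $0$ and $1$. If $k\ge2$, then \eqref{eq:criterion} gives $(k+1)|\delta_q|\le1$, so $k\le k_q-1$. This inequality also holds for $k=1$, and the upper bound follows.

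Conversely, $x_{q-1}$ equals $\delta_q$ if $\delta_q>0$ and $1+\delta_q$ otherwise. Hence \eqref{eq:criterion} holds for $n=q-1$ and $k=k_q-1\ge2$. By Lemma~\ref{lem:head}, we may take the first $q-1$ letters of $f$ as head, followed by any number of blocks from $1$ to $k_q-1$ and by a tail of any length less than $q$.
\end{proof}

For arbitrary factors, everything is decided by comparing the length with $F_jF_{j+1}$.

\begin{lemma}\label{lem:short}
If a factor $w$ of $f$ has an abelian period $m$ with $F_j<m<F_{j+1}$, then $|w|<F_jF_{j+1}$.
\end{lemma}

\begin{proof}
Necessarily $j\ge3$, and $|w|\le m(k_m+2)-2$. Theorem~\ref{thm:km} and Lemma~\ref{lem:approx} give $2k_m\le\phi^j=F_j+\alpha F_{j-1}$. If $j=3$, then $m=4$ and $k_m=2$, so $|w|\le14<F_3F_4$. If $j\ge4$, then $\alpha F_{j-1}<F_{j-1}\le F_j-2$. Thus $k_m+2\le F_j$, and $|w|<mF_j<F_jF_{j+1}$.
\end{proof}

The choice of an extremal point in the following proof is a familiar step from proofs of the Three Distance Theorem.

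\begin{lemma}\label{lem:cover}
If $j\ge3$ and $w$ is a factor of $f$ with $0<|w|<F_jF_{j+1}$, then $\mu_w\le F_j$.
\end{lemma}

\begin{proof}
Every factor of length $3$ contains both letters, by Lemma~\ref{lem:count} and $1<3\alpha<2$. Hence $\mu_w\le3$ if $|w|\le4$. Let $|w|\ge5$. After decreasing $j$, we may assume that $j=3$ or $|w|\ge F_{j-1}F_j$. In both cases $|w|\ge2q-1$, where $q=F_j$.

Put $y_n=x_n$ if $j$ is even and $y_n=1-x_n$ if $j$ is odd. Fix an occurrence of $w$, and among its first $q$ positions choose $n$ with $y_n$ least. Since $q=F_{j-1}+F_{j-2}$, one of $n+F_{j-1}$ and $n-F_{j-2}$ is also among these positions. By \eqref{eq:fib}, the value of $y$ there is congruent modulo $1$ to $y_n-\alpha^j$ or to $y_n-\alpha^{j-1}$ respectively. Minimality therefore forces $y_n\le\alpha^{j-1}$, and so
\[
\frac{1-y_n}{|\delta_q|}\ge\phi^{j+1}-\phi^2=F_{j+1}-2+\alpha(q-1)>F_{j+1}-1.
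\]
This says that \eqref{eq:criterion} holds at $n$ for the period $q$ and the exponent $k=F_{j+1}-1$.

Cut $w$ at the positions $n,n+q,n+2q,\dots$. As $2q-1\le|w|<(k+1)q$, we obtain at least one and at most $k$ full blocks. They all have Parikh vector $(p_q,q-p_q)$ by Theorem~\ref{thm:position}. By Lemma~\ref{lem:head}, this vector contains those of the head and the tail, so $q$ is an abelian period of $w$.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.9]{F+}}]\label{thm:period}
For every nonempty factor $w$ of $f$, the number $\mu_w$ is a Fibonacci number.
\end{theorem}

\begin{proof}
Otherwise $F_j<\mu_w<F_{j+1}$ for some $j\ge3$. Lemma~\ref{lem:short} gives $|w|<F_jF_{j+1}$, and then Lemma~\ref{lem:cover} gives $\mu_w\le F_j$, a contradiction.
\end{proof}

We end with the finite Fibonacci word $f_j$, which for $j\ge1$ is the prefix of $f$ of length $F_j$.

\begin{corollary}[{\cite[Theorem~6.12]{F+}}]
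For $j\ge3$ we have $\mu_{f_j}=F_h$, where $h=\lfloor j/2\rfloor+1$ if $j\equiv3\pmod4$, and $h=\lfloor j/2\rfloor$ otherwise.
\end{corollary}

\begin{proof}
We conclude as in \cite{F+}. Since $f_j$ contains both letters, Theorem~\ref{thm:period} gives $\mu_{f_j}=F_i$ for some $i\ge2$. By the standard identity $F_i(F_{i+1}+F_{i-1})=F_{2i+1}$, the length $\lp(F_i)$ equals $F_{2i+1}+F_i-2$ for even $i$ and $F_{2i+1}-2$ for odd $i$. So the inequality $F_j\le\lp(F_i)$ means $j\le2i+1$ for even $i$ and $j\le2i$ for odd $i$, and the least $i\ge2$ satisfying it is $h$. Finally, $F_j\ge2F_h-1$, because either $(j,h)=(3,2)$ or $h\le j-2$. Theorem~\ref{thm:prefix} now gives the result.
\end{proof}

\begin{thebibliography}{12}

\bibitem{CF}
T.~W. Cusick and M.~E. Flahive.
\newblock {\em The Markoff and Lagrange Spectra}.
\newblock Math. Surveys and Monographs 30, Amer. Math. Soc., 1989.

\bibitem{F+}
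G.~Fici, A.~Langiu, T.~Lecroq, A.~Lefebvre, F.~Mignosi, J.~Peltom\"aki, and \'E.~Prieur-Gaston.
\newblock Abelian powers and repetitions in Sturmian words.
\newblock {\em Theoret. Comput. Sci.}, 635:16--34, 2016. arXiv:1506.02797.

\bibitem{FM}
G.~Fici and F.~Mignosi.
\newblock Words with the maximum number of abelian squares.
\newblock In {\em Proceedings of WORDS 2015}. Springer, 2015. arXiv:1506.03562.

\bibitem{FMS}
G.~Fici, F.~Mignosi, and J.~Shallit.
\newblock Abelian-square-rich words.
\newblock {\em Theoret. Comput. Sci.}, 684:29--42, 2017. arXiv:1701.00948.

\bibitem{FP}
G.~Fici and S.~Puzynina.
\newblock Abelian combinatorics on words: a survey.
\newblock {\em Comput. Sci. Rev.}, 47:100532, 2023. arXiv:2207.09937.

\bibitem{Lo}
M.~Lothaire.
\newblock {\em Algebraic Combinatorics on Words}.
\newblock Cambridge University Press, 2002.

\bibitem{Mi}
F.~Mignosi.
\newblock Infinite words with linear subword complexity.
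\newblock {\em Theoret. Comput. Sci.}, 65(2):221--242, 1989.

\bibitem{MH}
M.~Morse and G.~A. Hedlund.
\newblock Symbolic dynamics II. Sturmian trajectories.
\newblock {\em Amer. J. Math.}, 62:1--42, 1940.

\bibitem{P}
J.~Peltom\"aki.
\newblock Abelian periods of factors of Sturmian words.
\newblock {\em J. Number Theory}, 214:251--285, 2020. arXiv:1905.06138.

\bibitem{PW}
J.~Peltom\"aki and M.~A. Whiteland.
\newblock On $k$-abelian equivalence and generalized Lagrange spectra.
\newblock {\em Acta Arith.}, 194:135--154, 2020. arXiv:1809.09047.

\bibitem{RSZ}
G.~Richomme, K.~Saari, and L.~Q. Zamboni.
\newblock Abelian complexity of minimal subshifts.
\newblock {\em J. Lond. Math. Soc.}, 83(1):79--95, 2011.

\bibitem{RSV}
M.~Rigo, P.~Salimov, and E.~Vandomme.
\newblock Some properties of abelian return words.
\newblock {\em J. Integer Seq.}, 16:13.2.5, 2013.

\end{thebibliography}
\end{document}
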